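\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tah}{th}
\DeclareMathOperator{\arch}{arch}
\DeclareMathOperator{\arth}{arth}
\newcommand{\av}[1]{\left[#1\right]_{\rm av}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\qEA}{q_{\rm EA}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}

\title{Non-analyticity of the effective potential and the replica symmetry breaking in gauge-symmetric spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effective potential of $n$ real replicas is studied for Ising spin glasses with gauge-symmetric disorder, including the Edwards--Anderson model in any dimension. Let $q_-\le q_+$ be the overlaps selected by an infinitesimal repulsion and attraction between two replicas. We prove that the two-replica potential equals the one-replica potential exactly on the wedge $q_-\le\vp^2/\vp^1\le q_+$. For every $n\ge2$, the potential loses its quadratic expansion at the origin if and only if $q_-<q_+$. In the Edwards--Anderson and Sherrington--Kirkpatrick models it never has a linear cusp, and in the latter $q_+$ is the endpoint of the Parisi measure. The random energy model is solved for all $n$ and all temperatures. Its linear cusp persists throughout the high-temperature phase, contrary to an earlier claim.
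\end{abstract}

\section{Introduction}

A system with quenched disorder becomes homogeneous when several copies of it, the replicas, are averaged over their common environment. Glassy behaviour must then be read from the correlations among the copies. In the Sherrington--Kirkpatrick (SK) model \cite{SK75} and the random energy model (REM) \cite{D81} it appears as the replica symmetry breaking (RSB): the overlap of two replicas does not settle to one value \cite{P83}. The functional renormalization group finds another signature, a non-analytic effective potential. For random elastic manifolds with many components, computations in the zero-replica limit show that the two signatures appear together \cite{LW03,LMW08}.

Mukaida \cite{M15} tested this link without the zero-replica limit. For two replicas of the REM with magnetizations $\vp^1$ and $\vp^2$, he found a linear cusp on $\vp^1=\vp^2$ at low temperature and reported an analytic potential at high temperature. He left open whether the link is universal. Short-range models were the main concern, because his mechanism relies on a non-convex constraint effective potential.

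For short-range models, Itoi, Mukaida and Tasaki \cite{IMT} later compared other criteria of order. Following van Enter and Griffiths \cite{vEG}, they used the free energy of two replicas coupled through their overlap, whose one-sided derivatives at zero coupling define two overlaps $q_-\le q_+$. They proved that a broad overlap distribution implies $q_-<q_+$, and that $q_-<q_+$ implies spontaneous breaking of the permutation symmetry of three replicas. We take $q_-<q_+$ as the definition of the RSB. This criterion needs an interaction between the replicas, whereas the effective potential involves only independent sources. We know of no rigorous result connecting the two beyond the REM.

In this paper we establish the connection for Ising spin glasses with gauge-symmetric disorder and self-averaging free energy. The class contains the Edwards--Anderson (EA) model \cite{EA75} in every dimension, with or without a symmetric random field, as well as the SK model, the $p$-spin models and the REM. We obtain four results.
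\begin{enumerate}
\item The RSB opens a wedge with edges $\vp^2=q_\pm\vp^1$, on which the potential is known exactly; see \eqref{wedge}. For every number of replicas, the RSB is equivalent to the absence of a quadratic expansion at the origin; see \eqref{criterion}.
\item In the EA, SK and $p$-spin models the gradient of the potential is locally Lipschitz, so there is no linear cusp. In the EA model the two usual definitions of the potential agree.
\item In the SK model $q_\pm=\pm q_\beta$, where $q_\beta$ is the endpoint of the Parisi measure. The two-replica potential is analytic at the origin for $\beta<1$ and is not for $\beta>1$.
\item The REM is solved for every number of replicas at every temperature. This confirms the low-temperature formula of \cite{M15} and corrects the high-temperature one.
\end{enumerate}
The gauge transformation is a standard tool \cite{N01}, and Nishimori has used it to relate magnetization and overlap distributions for correlated disorder \cite{N24}. Here it leads to an \emph{annealed} generating function of the overlaps. The main steps are to identify the slopes of that function with the quenched ones, and to reduce $n$ replicas to two.

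Section~\ref{sec_def} gives the definitions. The models and their generating function are treated in section~\ref{sec_gen}, the effective potential in section~\ref{sec_eff}, and the constraint effective potential in section~\ref{sec_con}. Sections~\ref{sec_SK} and~\ref{sec_REM} deal with the SK model and the REM. The last section discusses the scope of the results.

\section{The effective potential and the overlap in a replicated system}
\label{sec_def}

Let $H(\sigma)$ be a random Hamiltonian of $N$ Ising spins at inverse temperature $\beta>0$. The thermal average over independent replicas $\sigma^1,\dots,\sigma^n$ is written $\br{\cdot}$, and the disorder average $\av{\cdot}$. We write $\PP$ for the joint law of the disorder and the replicas. The magnetizations and overlaps are
\[
m^a=\frac1N\sum_i\sigma^a_i,\qquad R^{ab}=\frac1N\sum_i\sigma^a_i\sigma^b_i,\qquad R=R^{12}.
\]
The symbols $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$ denote the Euclidean, $\ell^1$ and maximum norms.

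Let $Z(h)$ be the partition function with an additional uniform source $h$. We use the normalized generating function of \cite{M15} in the variables $x^a=\beta h^a$:
\begin{equation}
W_N(x)=\frac1N\log\av{\prod_{a=1}^n\frac{Z(h^a)}{Z(0)}}=\frac1N\log\av{\br{e^{Nx\cdot m}}},
\qquad W=\lim_{N\to\infty}W_N .
\end{equation}
Thus $W$ is $\beta w$ in the notation of that paper. For $\vp\in(-1,1)^n$, the effective potential $\gamma$ and the constraint effective potential $\hat\gamma$ \cite{OWY86} are defined by
\begin{align}
\beta\gamma(\vp)&=\sup_x\,\bigl(\vp\cdot x-W(x)\bigr),\label{def_gamma}\\
\beta\hat\gamma(\vp)&=-\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac1N\log\PP\bigl(|m-\vp|_\infty<\delta\bigr).
\end{align}
We also need the entropy function
\[
s(t)=-\tfrac12\bigl((1+t)\log(1+t)+(1-t)\log(1-t)\bigr).
\]
It satisfies $-s(t)=\sup_y(ty-\log\ch y)$, with the supremum at $\tah y=t$.

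To describe the overlaps, take couplings $\lambda=(\lambda_{ab})_{a<b}$ and put
\[
F_N(\lambda)=\frac1N\log\Bigl\langle\exp\Bigl(N\sum_{a<b}\lambda_{ab}R^{ab}\Bigr)\Bigr\rangle .
\]
Its quenched and annealed limits are
\begin{equation}
f_n(\lambda)=\lim_{N\to\infty}\av{F_N(\lambda)},\qquad
\Lambda_n(\lambda)=\lim_{N\to\infty}\frac1N\log\av{e^{NF_N(\lambda)}}.
\end{equation}
The finite-size versions of $W$, $f_n$ and $\Lambda_n$ are convex, vanish at the origin, and are $1$-Lipschitz in $|\cdot|_1$. They therefore converge for all $n$ along some sequence of sizes. We fix any such sequence. For the EA model and the REM we shall see that $W_N$ converges along all sizes.

The directional derivative
\[
\kappa_n(\lambda)=\lim_{t\downarrow0}f_n(t\lambda)/t
\]
is convex and positively homogeneous, hence subadditive. For two replicas,
\begin{equation}
\kappa_2(\lambda)=\max(q_-\lambda,\,q_+\lambda),\qquad q_\pm:=f_2'(\pm0).
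\label{def_q}
\end{equation}
We have $q_+\ge0$ because $\br R\ge0$. The jump order parameter of \cite{vEG,IMT} is $q_{\rm jump}=(q_+-q_-)/2$.

We call a model \emph{even} if $H(-\sigma)=H(\sigma)$. Then $q_-=-q_+$, and we write $q_+=\qEA$. In the zero-field EA model this is the Edwards--Anderson order parameter \cite{vEG}.

\section{Gauge-symmetric spin glasses and their generating function}
\label{sec_gen}

In this section we specify the models, and then expand $W$ near the origin and near the coordinate axes. Two conditions are assumed throughout.
\begin{itemize}
\item[(G)] \emph{Gauge symmetry.} For each $\nu\in\{\pm1\}^N$, the random function $\sigma\mapsto H(\nu_1\sigma_1,\dots,\nu_N\sigma_N)$ has the same law as $H$.
\item[(S)] \emph{Self-averaging.} For each $n$, $\lambda$ and $\ep>0$ there is $c>0$ such that $\PP(F_N(\lambda)>\av{F_N(\lambda)}+\ep)\le e^{-cN}$ for large $N$.
\end{itemize}
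A third condition is used only where stated. Let $\sigma^{(i)}$ be $\sigma$ with the spin $i$ reversed, and let $\Delta_i(\sigma)=|H(\sigma^{(i)})-H(\sigma)|$.
\begin{itemize}
\item[(F)] \emph{Finite flip energy.} For some constant $C$, the variable $D=\max_\sigma\bigl(|H(\sigma)|+\sum_i\Delta_i(\sigma)\bigr)$ obeys $\av{e^D}\le e^{CN}$.
\end{itemize}

Our first example is the EA model on a cube of $N=L^d$ sites with free or periodic boundary,
\begin{equation}
H(\sigma)=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j-\sum_ig_i\sigma_i .
\label{EA}
\end{equation}
The bonds and the fields are two independent i.i.d.\ families with symmetric laws and all exponential moments finite; $g_i\equiv0$ is allowed. Condition (G) is clear, and (F) follows from $D\le5\sum|J_{ij}|+3\sum|g_i|$. Changing one random variable by $\delta$ changes $NF_N$ by at most $2n\beta|\delta|$. Revealing the variables one by one therefore gives $O(N)$ martingale differences whose conditional moment generating functions are at most $e^{C't^2}$ for $|t|\le1$. The Chernoff bound then gives (S).

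The second example is a centred Gaussian Hamiltonian with $\av{H(\sigma^1)H(\sigma^2)}=N\xi(R)$. It covers the SK model, the mixed $p$-spin models and the REM. Condition (G) holds because $R$ is gauge invariant. As a function of the underlying standard Gaussians, $NF_N$ is Lipschitz with constant $2n\beta\sqrt{N\xi(1)}$, which gives (S). If $\xi\in C^2[-1,1]$, the differences $H(\sigma^{(i)})-H(\sigma)$ have variance $O(1)$ and mutual covariance
\[
N\bigl(\xi(1)-2\xi(1-2/N)+\xi(1-4/N)\bigr)=O(1/N).
\]
Then $D$ is a maximum of $2^{2N+1}$ centred Gaussians of variance $O(N)$, and (F) follows. The REM is not covered by this last step.

Now we compute $W$. Write $\tau_i=(\sigma_i^1,\dots,\sigma_i^n)$. By (G), the law of $(\tau_i)_i$ under $\PP$ is invariant under $\tau_i\to\nu_i\tau_i$. Averaging over $\nu$ gives
\begin{equation}
e^{NW_N(x)}=\av{\Bigl\langle\prod_i\ch(x\cdot\tau_i)\Bigr\rangle}.
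\label{gauge}
\end{equation}
For $n=2$, the product contains $N(1\pm R)/2$ factors $\ch(x^1\pm x^2)$. Hence
\begin{equation}
W(x^1,x^2)=\tfrac12\log\bigl(\ch(x^1+x^2)\ch(x^1-x^2)\bigr)+\Lambda_2\bigl(\arth(\tah x^1\tah x^2)\bigr).
\label{W2}
\end{equation}

The function $\Lambda_n$ can be dominated by rare samples, so it need not equal $f_n$. We show that rare samples do not affect its slopes at the origin. For $0<t\le1$, convexity gives $F_N(t\lambda)\le tF_N(\lambda)\le t|\lambda|_1$. Splitting the disorder average according to the event in (S), we get
\[
\av{e^{NF_N(t\lambda)}}\le e^{Nt(\av{F_N(\lambda)}+\ep)}+e^{N(t|\lambda|_1-c)} .
\]
The first term dominates when $2t|\lambda|_1<c$. Since $\ep$ is arbitrary, $\lim_{t\downarrow0}\Lambda_n(t\lambda)/t\le f_n(\lambda)$. Replace $\lambda$ by $t'\lambda$, divide by $t'$, and let $t'\downarrow0$. The left side is unchanged and the right side becomes $\kappa_n(\lambda)$. Jensen's inequality gives the reverse bound, $\Lambda_n\ge f_n\ge\kappa_n$. The convergence is uniform in the direction by the Lipschitz property, so that
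\begin{equation}
\Lambda_n(\lambda)=\kappa_n(\lambda)+o(|\lambda|).
\label{slope}
\end{equation}

Next we express $\kappa_n$ through two-replica data. Subadditivity gives
\begin{equation}
\kappa_n(\lambda)\le\sum_{a<b}\kappa_2(\lambda_{ab}).
\label{subadd}
\end{equation}
Let $\mathbf 1$ be the coupling with all entries $1$, and put $c_n=\kappa_n(\mathbf 1)/\binom n2$. For $n'\ge n$, the coupling $\mathbf 1/\binom{n'}2$ of $n'$ replicas is the average of the couplings $\mathbf 1/\binom n2$ placed on all subsets of $n$ replicas. Convexity then gives $c_{n'}\le c_n$.

To bound $c_n$ from below, divide $2k$ replicas into two groups $A$ and $A'$ of size $k$. Apply $|S+S'|^2\ge4S\cdot S'$ to the sums $S,S'\in\mathbb R^N$ of the configurations in the two groups. This gives
\[
\sum_{a<b}R^{ab}\ge2\sum_{a\in A,\,b\in A'}R^{ab}-k .
\]
For the Gibbs measure $G$ and a positive function $K$, two uses of Jensen's inequality yield
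\[
\Bigl\langle\prod_{a\in A,\,b\in A'}K(\sigma^a,\sigma^b)\Bigr\rangle
\ge\Bigl(\sum_{\sigma'}G(\sigma')\Bigl(\sum_\sigma G(\sigma)K(\sigma,\sigma')\Bigr)^k\Bigr)^k\ge\br{K}^{k^2}.
\]
This is the complete bipartite case of Sidorenko's inequality \cite{S93}. With $K=e^{2tNR}$ and $t>0$, the two displays give $f_{2k}(t\mathbf 1)\ge k^2f_2(2t)-kt$. Thus
\[
c_n\ge c_{2k}\ge\frac{2kq_+-1}{2k-1}\qquad(2k\ge n),
\]
and $k\to\infty$ gives $c_n\ge q_+$. If $0\le\lambda_{ab}\le1$, it follows from \eqref{subadd} that
\[
\binom n2q_+\le\kappa_n(\lambda)+\kappa_n(\mathbf 1-\lambda)\le\kappa_n(\lambda)+q_+\sum_{a<b}(1-\lambda_{ab}).
\]
Using \eqref{subadd} again and homogeneity, we obtain
\begin{equation}
\kappa_n(\lambda)=q_+\sum_{a<b}|\lambda_{ab}|\qquad\text{if all }\lambda_{ab}\ge0 .
\label{kappa}
\end{equation}
In an even model, $f_n$ is invariant under reversal of any one replica. Then \eqref{kappa} holds whenever such reversals make all couplings non-negative. This applies to $\lambda_{ab}=x^ax^b$, and to couplings that all involve the replica $1$.

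We can now expand \eqref{gauge}. Uniformly in $\tau\in\{\pm1\}^n$,
\[
\log\ch(x\cdot\tau)=\tfrac12|x|^2+\sum_{a<b}x^ax^b\tau^a\tau^b+O(|x|^4).
\]
Together with \eqref{slope}, this gives
\begin{equation}
W(x)=U(x)+o(|x|^2),\qquad U(x):=\tfrac12|x|^2+\kappa_n\bigl((x^ax^b)_{a<b}\bigr).
\label{origin}
\end{equation}
Near a point $ye_1=(y,0,\dots,0)$, we use instead
\[
\ch\bigl((ye_1+v)\cdot\tau\bigr)=\ch\Bigl(y+v^1+\sum_{a\ge2}v^a\tau^1\tau^a\Bigr)
\]
and expand its logarithm to first order in $v$. The result is
\begin{equation}
W(ye_1+v)=\log\ch y+v^1\tah y+\kappa_n(\lambda^{v})+o(|v|),
\label{axis}
\end{equation}
where $\lambda^v_{1a}=v^a\tah y$ and all other entries of $\lambda^v$ vanish.

\section{The effective potential}
\label{sec_eff}

We first locate the singularities of $\gamma$. Taking $x=ye_1$ with $\tah y=\vp^1$ in \eqref{def_gamma} gives $\beta\gamma(\vp)\ge-s(\vp^1)$. Equality holds exactly when this point maximizes the concave function $\vp\cdot x-W(x)$, that is, when no directional derivative there is positive. By \eqref{axis}, the condition is
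\[
\sum_{a\ge2}\vp^av^a\le\kappa_n(\lambda^v)\qquad\text{for all }v .
\]
For $n=2$ the right side is $\max(q_-\vp^1v^2,q_+\vp^1v^2)$. We conclude that
\begin{equation}
\boxed{\ \beta\gamma(\vp^1,\vp^2)=-s(\vp^1)\iff \vp^2=q\vp^1\ \text{for some }q\in[q_-,q_+],\ }
\label{wedge}
\end{equation}
and that $\beta\gamma>-s(\vp^1)$ at all other points. For an even model and any $n$, formula \eqref{kappa} gives in the same way
\begin{equation}
\beta\gamma(\vp)=-s(\vp^1)\iff|\vp^a|\le\qEA|\vp^1|\quad\text{for all }a\ge2 .
\label{wedge_n}
\end{equation}
If $q_-<q_+$, the function $\beta\gamma(\vp^1,\vp^2)+s(\vp^1)$ vanishes on an open wedge and is positive outside its closure. Hence $\gamma$ is non-analytic at every point of the lines $\vp^2=q_\pm\vp^1$.

Next we determine $\gamma$ near the origin. We exclude the completely frozen case $q_-=1$, which will be seen not to occur in our examples. The function $U=\lim_{t\to0}W(t\,\cdot)/t^2$ is convex, even, homogeneous of degree two and symmetric in the replicas. It is therefore non-negative, and its zeros form a subspace invariant under permutations. A nonzero subspace of this kind contains $(1,\dots,1)$ or $(1,-1,0,\dots,0)$. At these points $U$ equals $n/2+\binom n2q_+$ and $1-q_-$, both positive. Thus $U(x)>0$ for $x\ne0$.

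Given $0<\ep<1$, formula \eqref{origin} now gives $(1-\ep)U\le W\le(1+\ep)U$ on a small ball. Outside the ball all three functions exceed a positive multiple of $|x|$, by convexity. For small $\vp$, their Legendre transforms are then determined inside the ball. Writing $U^*$ for the transform of $U$, we get $U^*/(1+\ep)\le\beta\gamma\le U^*/(1-\ep)$ near the origin. In other words,
\begin{equation}
\beta\gamma(\vp)=U^*(\vp)+o(|\vp|^2).
\label{gamma0}
\end{equation}
The homogeneous function $U^*$ is a quadratic form exactly when $U$ is. If $q_-<q_+$, then $U$ is not a quadratic form on the $x^1x^2$ plane, by \eqref{def_q}. If $q_-=q_+$, then \eqref{subadd} and $\kappa_n(\lambda)+\kappa_n(-\lambda)\ge0$ force $\kappa_n$ to be linear, and $U$ is quadratic. For every $n\ge2$ we have thus proved
\begin{equation}
\boxed{\ \gamma\text{ has a second-order Taylor expansion at }\vp=0\iff q_-=q_+ .\ }
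\label{criterion}
\end{equation}

The leading term can be made explicit. For $n=2$, $U$ is the maximum of $\frac12|x|^2+qx^1x^2$ over $q\in[q_-,q_+]$. This expression is convex in $x$ and linear in $q$, so the minimax theorem gives
\begin{equation}
U^*(\vp^1,\vp^2)=\frac{(\vp^1)^2}2+\inf_{q\in[q_-,q_+],\ |q|<1}\frac{(\vp^2-q\vp^1)^2}{2(1-q^2)} .
\label{lead2}
\end{equation}
For an even model, \eqref{kappa} gives $U=\frac12(1-\qEA)|x|^2+\frac12\qEA|x|_1^2$. The transform of a sum is the infimal convolution of the transforms, and the transform of $\frac12|x|_1^2$ is $\frac12|\vp|_\infty^2$. For $0<\qEA<1$ and any $n$, we obtain
\begin{equation}
U^*(\vp)=\min_{t\ge0}\Bigl\{\frac{t^2}{2\qEA}+\sum_{a=1}^n\frac{(|\vp^a|-t)_+^2}{2(1-\qEA)}\Bigr\},
\label{lead_n}
\end{equation}
where $(z)_+=\max(z,0)$. The model enters only through $\qEA$.

Finally we bound the order of the singularity, assuming (F). Let $|x|_1\le r$, and let $\tilde\EE$ be the expectation under $\PP$ reweighted by $\prod_i\ch(x\cdot\tau_i)$. Differentiating \eqref{gauge} twice in a direction $v$ and dropping a variance, we have
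\[
\partial_v^2W_N(x)\ge\frac1N\sum_i\tilde\EE\,\frac{(v\cdot\tau_i)^2}{\ch^2(x\cdot\tau_i)}\ge\frac{e^{-2r}}N\sum_i\tilde\EE\,(v\cdot\tau_i)^2 .
\]
Condition on the disorder and on all $\tau_j$ with $j\ne i$. This fixes each $\Delta_i(\sigma^a)$. Every value of $\tau_i$ then has probability at least $2^{-n}\exp(-r-\beta\sum_a\Delta_i(\sigma^a))$. Since $2^{-n}\sum_\tau(v\cdot\tau)^2=|v|^2$, Jensen's inequality gives
\[
\partial_v^2W_N(x)\ge|v|^2\exp\bigl(-3r-n\beta\,\tilde\EE D/N\bigr).
\]
The weight lies between $1$ and $e^{Nr}$, so $\tilde\EE D\le\log\tilde\EE e^D\le N(r+C)$. Passing to the limit, we find that
\begin{equation}
W(x)-\tfrac12c(r)|x|^2\ \text{ is convex on }|x|_1\le r,\qquad c(r)=e^{-3r-n\beta(r+C)} .
\label{strong}
\end{equation}

It remains to confine the maximizer in \eqref{def_gamma}. Every configuration has Gibbs weight at least $2^{-N}e^{-2\beta D}$, and $\av D\le CN$. Keeping only the configurations aligned with the sources gives $W(x)\ge|x|_1-C''$ with $C''=n(\log2+2\beta C)$. For $|\vp|_\infty\le1-\delta$, the supremum is therefore attained in $|x|_1\le C''/\delta$. By \eqref{strong}, maximizers $x,x'$ for two such points $\vp,\vp'$ satisfy
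\[
(\vp-\vp')\cdot(x-x')\ge c(C''/\delta)\,|x-x'|^2 .
\]
The maximizer is thus unique and Lipschitz in $\vp$, and it equals $\beta\nabla\gamma$. Hence \emph{under (F), $\gamma$ has a locally Lipschitz gradient on all of $(-1,1)^n$}, and no linear cusp occurs at any temperature.

The function $U$ inherits the strong convexity \eqref{strong}. For $n=2$, its Hessian has eigenvalues $1\pm q_+$ where $x^1x^2>0$, and $1\pm q_-$ where $x^1x^2<0$. So (F) also implies $|q_\pm|<1$. When $q_-<q_+$, the second derivative of \eqref{lead2} in $\vp^2$ jumps from $0$ to $1/(1-q_\pm^2)$ across the edges of the wedge.

\section{The constraint effective potential}
\label{sec_con}

The potential $\gamma$ detects the extreme overlaps $q_\pm$. We now show that $\hat\gamma$ detects all overlaps that are not exponentially rare. Define
\[
\mathcal Q=\Bigl\{q:\ \limsup_{N\to\infty}\tfrac1N\log\PP(|R-q|<\delta)=0\ \text{ for all }\delta>0\Bigr\}.
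\]
This set contains the support of any limiting overlap distribution. The Chernoff bound and \eqref{slope} give $\mathcal Q\subset[q_-,q_+]$.

By (G), $\sigma^1$ is uniform under $\PP$ and independent of the set of sites where $\sigma^1$ and $\sigma^2$ agree. Given this set and $m^1$, the spins of $\sigma^1$ on the set are a sample without replacement, with sum $N(m^1+m^2)/2$. Hoeffding's inequality \cite{H63} gives
\begin{equation}
\PP\bigl(|m^2-Rm^1|\ge\eta\ \big|\ m^1,R\bigr)\le2e^{-N\eta^2/8}.
\label{hoeff}
\end{equation}
Fix $0<|t|<1$ and $|q|\le1$, and condition on $|m^1-t|<\delta$. This event has exponential rate $s(t)$ as $\delta\downarrow0$, and it does not change the law of $R$.

If $|R-q|<\delta$ and $|m^2-Rm^1|<\delta$, then $|m^2-qt|<3\delta$. For $q\in\mathcal Q$, the constraint on $m^2$ therefore has no exponential cost. For $q\notin\mathcal Q$, some event $|R-q|<\eta$ is exponentially rare. Outside that event, $|m^2-qt|<\delta$ forces $|m^2-Rm^1|\ge\eta|t|-2\delta$. By \eqref{hoeff}, the cost then stays positive as $\delta\downarrow0$. We conclude that
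\begin{equation}
\beta\hat\gamma(t,qt)=-s(t)\iff q\in\mathcal Q ,
\label{valley}
\end{equation}
and that $\beta\hat\gamma(t,qt)>-s(t)$ otherwise. Each $q\in\mathcal Q$ produces a valley along $\vp^2=q\vp^1$. The diagonal valley found in \cite{M15} is the case $q=1$.

Next we turn to the EA model. Pack the lattice with $\lfloor L/\ell\rfloor^d$ disjoint cubes of side $\ell$, leaving $o(N)$ sites. Delete all bonds except the internal bonds of these cubes. At most $dN/\ell+o(N)$ bonds are deleted. If $\Sigma$ is the sum of their absolute values, the Gibbs weight of any $n$-replica configuration changes by a factor between $e^{-2n\beta\Sigma}$ and $e^{2n\beta\Sigma}$. Since $\Sigma$ is independent of the remaining disorder, the averaged weight changes by a factor within $\exp(\pm(C_1/\ell+o(1))N)$, with $C_1$ independent of $\ell$.

After the deletion the cubes are i.i.d. Let $W_{(\ell)}$ be the generating function of one cube. The comparison gives
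\[
\limsup_{N\to\infty}|W_N(x)-W_{(\ell)}(x)|\le C_1/\ell\qquad\text{for all }x .
\]
Hence $W_N$ converges along all sizes, and $|\beta\gamma-W^*_{(\ell)}|\le C_1/\ell$. Cram\'er's theorem \cite{DZ} for the magnetizations of the cubes gives $|\beta\hat\gamma-W^*_{(\ell)}|\le C_1/\ell$ as well. Letting $\ell\to\infty$ and comparing \eqref{wedge} with \eqref{valley}, we obtain
\begin{equation}
\hat\gamma=\gamma\quad\text{for all }n,\qquad\mathcal Q=[q_-,q_+]\qquad\text{(EA model)}.
\end{equation}
Thus $\hat\gamma$ is convex, as anticipated in \cite{M15}, but convexity does not remove the singularity.

The same decomposition settles a conjecture of \cite{IMT}. Let $q_{\rm br}$ be the upper limit of the standard deviation of $R$ under $\PP$. That paper treats \eqref{EA} with arbitrary laws having finite first moments. It proves $q_{\rm jump}\ge q_{\rm br}^2/4$ and conjectures $q_{\rm jump}\ge q_{\rm br}$. In this setting, $F_N(\lambda)$ for $n=2$ differs from an average of bounded i.i.d.\ terms by at most $4\beta\Sigma/N+o(1)$, whose mean is $O(1/\ell)$. So $F_N(\lambda)\to f_2(\lambda)$ in probability. As in Griffiths' argument for ferromagnets \cite{G66}, choose $\lambda>0$ with $f_2(\lambda)<\lambda(q_++\ep)$. Then
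\[
\br{1_{R\ge q_++\ep}}\le e^{N(F_N(\lambda)-\lambda(q_++\ep))}\to0\quad\text{in probability},
\]
and similarly below $q_--\ep$. A variable confined to an interval has standard deviation at most half its length. This proves $q_{\rm jump}\ge q_{\rm br}$.

\section{The SK model}
\label{sec_SK}

Let $H(\sigma)=-(2N)^{-1/2}\sum_{i,j}J_{ij}\sigma_i\sigma_j$ with independent standard Gaussians $J_{ij}$, so that $\xi(q)=q^2/2$. In this section we compute $\qEA$, and then examine the high-temperature phase.

Let $\mu$ be the Parisi measure, $q_\beta$ the maximum of its support, and $\alpha(t)=\mu([0,t])$. The solution of
\[
\partial_t\Phi=-\tfrac{\beta^2}2\bigl(\Phi_{yy}+\alpha\,\Phi_y^2\bigr),\qquad\Phi(1,y)=\log(2\ch y),
\]
is even and convex in $y$. For $t\ge q_\beta$ it equals $\log(2\ch y)+\beta^2(1-t)/2$. Let $B_t$ be a Brownian motion of variance $\beta^2t$, and set
\[
dY_t=\beta^2\alpha(t)\Phi_y(t,Y_t)\,dt+dB_t,\quad Y_0=0,\qquad\Theta(t)=\EE\,\Phi_y(t,Y_t)^2 .
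\]
The process $\Phi_y(t,Y_t)$ is a martingale, and $\Theta'(t)=\beta^2\EE\,\Phi_{yy}(t,Y_t)^2$. We use the following known results.
\begin{itemize}
\item[(a)] $N^{-1}\av{\log Z(0)}\to\mathcal P:=\Phi(0,0)-\frac{\beta^2}2\int_0^1t\alpha(t)\,dt$ \cite{T06}. On the support of $\mu$, $\Theta(q)=q$ and $\Theta'(q)\le1$ \cite[Proposition 1]{C17}.
\item[(b)] For $\beta\le1$, $\mu=\delta_0$ and $\mathcal P=\log2+\beta^2/4$ \cite{ALR}. For $\beta>1$, the support of $\mu$ is $[0,q_\beta]$ with $q_\beta>0$ \cite[Theorem 1.1]{L26}.
\item[(c)] The law of $|R|$ under $\PP$ converges to $\mu$ \cite[Theorem 1.2]{AL26}.
\item[(d)] (Guerra--Talagrand bound \cite{T06,C17}.) Let $Z_2(u)$ be the two-replica partition function restricted to $R=u\in[0,1]$. For every real $\lambda$,
\[
N^{-1}\av{\log Z_2(u)}\le\Psi(0,0)-\lambda u-\beta^2\int_0^1t\alpha(t)\,dt .
\]
Here $\Psi(1,y_1,y_2)=\log\sum_\tau\exp(y_1\tau^1+y_2\tau^2+\lambda\tau^1\tau^2)$. On $[u,1]$ it obeys $\partial_t\Psi=-\frac{\beta^2}2(\Delta\Psi+\alpha|\nabla\Psi|^2)$. At $t=u$ it is restricted to $y_1=y_2=y$, and on $[0,u]$ it obeys $\partial_t\Psi=-\frac{\beta^2}2(\Psi_{yy}+\frac\alpha2\Psi_y^2)$.
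\end{itemize}

We optimize (d) in the usual way \cite{T06}. At $\lambda=0$, $\Psi$ is the sum of two copies of $\Phi$, and the bound equals $2\mathcal P$. The linearized equation gives $\partial_\lambda\Psi(0,0)=\EE[\tah Y_1\tah Y_1']$ at $\lambda=0$, where $Y$ and $Y'$ coincide up to time $u$ and then evolve independently. By the martingale property this equals $\Theta(u)$. The inequality $\partial_\lambda^2\Psi+(\partial_\lambda\Psi)^2\le1$ holds at $t=1$. By Jensen's inequality, it is preserved by each Cole--Hopf step $\Psi\mapsto\rho^{-1}\log\EE e^{\rho\Psi}$ with $0\le\rho\le1$. Approximating $\alpha$ by step functions gives $\partial_\lambda^2\Psi\le1$. The choice $\lambda=u-\Theta(u)$ then yields
\begin{equation}
N^{-1}\av{\log Z_2(u)}\le2\mathcal P-\tfrac12\bigl(\Theta(u)-u\bigr)^2 .
\label{GT}
\end{equation}

We now show that $\Theta(u)<u$ for $u>q_\beta$. A closely related fact, that the first variation of the Parisi functional has no minimum outside the support, is obtained in \cite{Pei26}. For $u\ge q_\beta$, Girsanov's formula gives the density of $Y$ with respect to $B$ on $[0,u]$ (compare \cite{AC15}):
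\[
\exp\Bigl(\int_0^u\alpha(t)\,d\Phi(t,B_t)\Bigr)=\exp\Bigl(\Phi(u,B_u)-\int\Phi(t,B_t)\,\mu(dt)\Bigr).
\]
Since $\Phi_{yy}(u,y)=\ch^{-2}y$, we have, with a standard Gaussian $z$,
\begin{gather*}
\Theta'(u)=2\beta^2e^{\beta^2(1-u)/2}\;\EE\,\psi\bigl(\beta\sqrt{u-q_\beta}\,z\bigr),\\
\psi(y)=\EE\Bigl[\ch^{-3}(B_{q_\beta}+y)\,e^{-\int\Phi(t,B_t)\mu(dt)}\Bigr].
\end{gather*}
The integrand of $\psi$ is jointly log-concave in $y$ and the path $B$. Approximating the integral by finite sums and applying Pr\'ekopa's theorem \cite{P73}, we see that $\psi$ is log-concave. It is also even, so it does not increase with $|y|$. Thus $\Theta'$ is strictly decreasing on $[q_\beta,1]$, and (a) gives $\Theta(u)<u$ for $u>q_\beta$.

There are only $N+1$ values of the overlap. Gaussian concentration, evenness and \eqref{GT} therefore give
\[
f_2(\lambda)\le\max_{0\le u\le1}\bigl\{\lambda u-\tfrac12(\Theta(u)-u)^2\bigr\}\qquad(\lambda\ge0).
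\]
Letting $\lambda\downarrow0$ shows $q_+\le q_\beta$. Conversely, (b) and (c) give $[-q_\beta,q_\beta]\subset\mathcal Q\subset[q_-,q_+]$. Hence, at every temperature,
\begin{equation}
\qEA=q_\beta,\qquad\mathcal Q=[-q_\beta,q_\beta].
\end{equation}
For $\beta>1$, formulas \eqref{wedge_n} and \eqref{lead_n} hold with $\qEA=q_\beta>0$, and $\gamma$ is non-analytic at the origin. For two replicas, $\hat\gamma=\gamma$ on the whole wedge by \eqref{valley}.

Now let $\beta<1$ and write $Z=Z(0)$. We first control the lower tail of $Z$ by an argument of Talagrand \cite{T03}. We have $|\nabla_J\log Z|^2=\beta^2N\br{R^2}/2$, and $\av{\br{R^2}}\to0$. For any $\ep,\delta>0$, the set of samples with
\[
\log Z\ge\log\av Z-\ep N,\qquad|\nabla_J\log Z|^2\le\delta N
\]
thus has probability at least $1/2$ for large $N$. By convexity of $\log Z$, a sample with $Z<\av Ze^{-2\ep N}$ lies at distance at least $\ep\sqrt{N/\delta}$ from this set. By Gaussian isoperimetry, such samples have probability at most $e^{-N\ep^2/(2\delta)}$. Letting $\delta\downarrow0$ and then $\ep\downarrow0$, we may replace the denominator $Z^2$ by $\av Z^2$ in an upper bound. This gives
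\begin{equation}
\Lambda_2(\lambda)\le\max_{|q|\le1}\bigl\{\lambda q+\tfrac12\beta^2q^2+s(q)\bigr\}.
\label{SKhigh}
\end{equation}

For the reverse bound, fix $\sigma^1,\sigma^2$ with overlap $q$. Let $\EE'$ be the disorder average reweighted by $e^{-\beta H(\sigma^1)-\beta H(\sigma^2)}$. A Gaussian shift and a linearization with standard Gaussians $z_1,z_2$ give
\[
\frac{\EE'Z}{\av Z}=\EE\prod_i\ch\frac{\beta(z_1\sigma^1_i+z_2\sigma^2_i)}{\sqrt N}
\le\EE\,e^{\beta^2(z_1^2+z_2^2+2qz_1z_2)/2}.
\]
The right side is finite and independent of $N$ if $\beta^2(1+|q|)<1$. Since $\EE'Z^{-2}\ge(\EE'Z)^{-2}$, equality holds in \eqref{SKhigh} whenever its maximizer satisfies this condition. That is the case for small $\lambda$, and for all $\lambda$ if $\beta^2\le1/2$.

The maximizer solves $\arth q-\beta^2q=\lambda$ and is analytic in $\lambda$. By \eqref{W2}, \eqref{strong} and the inverse function theorem, \emph{the two-replica potential is analytic near the origin for $\beta<1$, and on the whole open square for $\beta^2\le1/2$}.

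\section{The REM at arbitrary temperature}
\label{sec_REM}

In the REM the energies are independent centred Gaussians of variance $NJ^2/2$. Put $\zeta=\beta/\beta_c$ with $\beta_c=2\sqrt{\log2}/J$. Writing $H(\sigma)=-NJ\sqrt{\log2}\,u_\sigma$, the variable $u_\sigma$ has density proportional to $2^{-Nu^2}$, and the Boltzmann factor is $2^{2N\zeta u_\sigma}$.

The replicas define a partition $\pi$ of $\{1,\dots,n\}$, whose blocks consist of replicas in the same configuration. If the block sizes are $k_1,\dots,k_l$, then
\begin{equation}
\PP(\pi)=(1+o(1))\,2^{Nl}\av{\frac{\prod_j2^{2N\zeta k_ju_j}}{\bigl(Z'+\sum_j2^{2N\zeta u_j}\bigr)^n}} .
\label{Ppi}
\end{equation}
Here $Z'$ is the partition function of the other $2^N-l$ configurations, and it is independent of $u_1,\dots,u_l$.

Let $t_0=(1+\zeta^2)/(2\zeta)$ for $\zeta\le1$, and $t_0=1$ for $\zeta\ge1$. We need two bounds on $Z'$. First, $Z'\le2^{2N\zeta(t_0+\ep)}$ with probability tending to one. This is Markov's inequality for $\zeta\le1$, and it extends to $\zeta>1$ by $Z'(\beta)\le Z'(\beta_c)^\zeta$. Second, the event $Z'<2^{2N\zeta(t_0-\ep)}$ is superexponentially rare. Indeed, let $\bar u=\min(\zeta,1)-\delta>0$. The number of configurations with $u_\sigma\ge\bar u$ is binomial with mean $M=2^{N(1-\bar u^2+o(1))}$. It is below $M/2$ with probability at most $e^{-M/8}$, and $1-\bar u^2+2\zeta\bar u\to2\zeta t_0$ as $\delta\downarrow0$.

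The fraction in \eqref{Ppi} is at most $1$ and decreases with $Z'$. The two bounds and Laplace's method therefore give
\begin{align*}
\lim_{N\to\infty}\frac{\log_2\PP(\pi)}N
&=\max_u\Bigl\{\sum_j(1-u_j^2+2\zeta k_ju_j)-2\zeta n\max(t_0,u_1,\dots,u_l)\Bigr\}\\
&=\max_{t\ge t_0}\sum_j\max_{u\le t}\bigl\{1-u^2+2\zeta k_j(u-t)\bigr\}.
\end{align*}
The inner maximum is $1-t^2$ for $t\le\zeta k_j$, and $1+\zeta^2k_j^2-2\zeta k_jt$ otherwise. It decreases with $t$, so $t=t_0$ is optimal and the blocks decouple:
\begin{equation}
\PP(\pi)=e^{-N\sum_jr_{k_j}+o(N)},\qquad
\frac{r_k}{\log2}=
\begin{cases}
(k-1)(1-k\zeta^2)&\zeta^2\le\frac1{2k-1},\\[1mm]
(1-\zeta^2)^2/(4\zeta^2)&\frac1{2k-1}\le\zeta^2\le1,\\[1mm]
0&\zeta\ge1.
\end{cases}
\label{rates}
\end{equation}
For a single block, $r_k$ is the known exponent of the averaged participation ratio \cite{F09}.

Given $\pi$, the configurations of the blocks are independent and uniform, conditioned to be distinct. Distinctness has probability tending to one, also under fixed sources or under constraints on the magnetizations inside $(-1,1)$. Summing over the finitely many partitions, we obtain for every $n$ and $\beta$
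\begin{align}
W(x)&=\max_\pi\sum_{I\in\pi}\Bigl(\log\ch\Bigl(\sum_{a\in I}x^a\Bigr)-r_{|I|}\Bigr),\label{WREM}\\
\beta\hat\gamma(\vp)&=\min_{\pi\sim\vp}\sum_{I\in\pi}\bigl(r_{|I|}-s(\vp^I)\bigr).
\end{align}
Here $\pi\sim\vp$ means that $\vp^a$ takes a common value $\vp^I$ on each block $I$.

For $\beta\ge\beta_c$ all $r_k$ vanish. Put $X_\pm=\sum_a(\pm x^a)_+$ and $\vp_\pm=\max_a(\pm\vp^a)_+$. The function $\log\ch$ is increasing and superadditive on $[0,\infty)$, so the best partition groups the sources by sign. Thus $W=\log\ch X_++\log\ch X_-$. We also have $\vp\cdot x\le\vp_+X_++\vp_-X_-$. Equality and $\tah X_\pm=\vp_\pm$ are achieved by putting the sources on the extreme replicas. Hence
\begin{equation}
\beta\gamma(\vp)=-s(\vp_+)-s(\vp_-)\qquad(\beta\ge\beta_c).
\end{equation}
For $n=2$ this is the low-temperature result of \cite{M15}. It corresponds to $q_-=0$ and $q_+=1$ in \eqref{wedge}.

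For $\beta<\beta_c$ we carry out the Legendre transform with $n=2$. Formula \eqref{WREM} reads
\begin{equation}
W=\max\bigl\{\log(\ch x^1\ch x^2),\ \log\ch(x^1+x^2)-r_2\bigr\}.
\label{Whigh}
\end{equation}
The second entry is the larger one when $\tah x^1\tah x^2>\theta:=e^{r_2}-1$. By \eqref{rates}, $0<r_2<\log2$, so $0<\theta<1$ and this region is never empty. In \cite{M15} the corresponding term was dropped because its prefactor tends to zero. That prefactor decays only as $e^{-Nr_2}$, and large sources compensate for it.

If $\vp^1\vp^2\le\theta$, the point $x^a=\arth\vp^a$ maximizes \eqref{def_gamma}. If $\vp^1\vp^2>\theta$, there is no stationary point in the region $\tah x^1\tah x^2<\theta$. The maximizer then lies in the complementary region, which is
\[
\ch u\ge\ch u_*\,\ch v,\qquad u=x^1+x^2,\quad v=x^1-x^2,\quad u_*=\arch\frac{1+\theta}{1-\theta}.
\]
With $p=(\vp^1+\vp^2)/2$ and $y=(\vp^1-\vp^2)/2$, the function to be maximized there is $pu+yv-\log\ch u+r_2$. Maximizing first over $v$, we obtain
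\begin{equation}
\beta\gamma=
\begin{cases}
-s(\vp^1)-s(\vp^2)&\vp^1\vp^2\le\theta,\\[1mm]
\displaystyle r_2+\max_{u\ge u_*}\Bigl\{|p|u-\log\ch u+|y|\arch\frac{\ch u}{\ch u_*}\Bigr\}&\vp^1\vp^2>\theta.
\end{cases}
\label{gammahigh}
\end{equation}
In particular, $q_\pm=0$ by \eqref{wedge}.

Let $\vp_*=\tah u_*=2\sqrt\theta/(1+\theta)<1$. For $\vp_*<|p|<1$ and $y=0$, the maximum in \eqref{gammahigh} is attained only at the interior point $\tah u=|p|$. The first-order change in $|y|$ is therefore evaluated at that point:
\begin{equation}
\beta\gamma=r_2-s(p)+|y|\,\arch\sqrt{\frac{1-\vp_*^2}{1-p^2}}+o(|y|).
\end{equation}
Thus \emph{the potential of the REM has a linear cusp on $\vp^1=\vp^2$ at every $\beta>0$}. In the high-temperature phase the cusp occupies $|p|>\vp_*$, and it reaches the origin exactly at $\beta_c$.

\section{Summary and discussion}

We have determined how the RSB appears in the effective potential of gauge-symmetric Ising spin glasses, short-range ones included. It opens the wedge \eqref{wedge}, whose edges measure $q_\pm$, and it is equivalent to the loss of the quadratic expansion at the origin. In even models the single number $\qEA$ fixes the leading singular form for any number of replicas.

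A linear cusp on the diagonal is neither necessary nor sufficient for the RSB. The SK model at $\beta>1$ has the RSB and no cusp, while the REM at $\beta<\beta_c$ has a cusp and no RSB. The cusp of the REM arises because finite sources can lock two replicas into the same configuration. A finite flip energy prevents this.

Condition (G) can be removed by changing the source. If $H$ satisfies only (S), replace it by $H(\nu_1\sigma_1,\dots,\nu_N\sigma_N)$ with independent quenched fair signs $\nu_i$. This restores (G) and leaves the overlaps unchanged. Sections~\ref{sec_gen} and~\ref{sec_eff} then apply with the source coupled to $\sum_i\nu_i\sigma_i$. This covers, for example, the EA model with biased bonds or a uniform field. The case of a uniform source in such models remains open.

We have not shown that $q_-<q_+$ actually occurs in the EA model at positive temperature. In an even model this inequality also includes mere breaking of the global spin flip, so it does not distinguish two states from many; a symmetric random field removes that ambiguity. Finally, our potential is built from normalized partition functions of finitely many real replicas. Its precise relation to the zero-replica potential of the functional renormalization group is still to be understood.

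\begin{thebibliography}{99}
\bibitem{SK75} Sherrington D and Kirkpatrick S 1975 \emph{Phys. Rev. Lett.} \textbf{35} 1792
\bibitem{D81} Derrida B 1981 \emph{Phys. Rev. B} \textbf{24} 2613
\bibitem{P83} Parisi G 1983 \emph{Phys. Rev. Lett.} \textbf{50} 1946
\bibitem{LW03} Le Doussal P and Wiese K J 2003 \emph{Phys. Rev. B} \textbf{68} 174202
\bibitem{LMW08} Le Doussal P, M\"uller M and Wiese K J 2008 \emph{Phys. Rev. B} \textbf{77} 064203
\bibitem{M15} Mukaida H 2015 Non-differentiability of the effective potential and the replica symmetry breaking in the random energy model, arXiv:1510.02613
\bibitem{IMT} Itoi C, Mukaida H and Tasaki H 2023 Griffiths-type theorems for short-range spin glass models, arXiv:2310.04775
\bibitem{vEG} van Enter A C D and Griffiths R B 1983 \emph{Commun. Math. Phys.} \textbf{90} 319
\bibitem{EA75} Edwards S F and Anderson P W 1975 \emph{J. Phys. F} \textbf{5} 965
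\bibitem{N01} Nishimori H 2001 \emph{Statistical Physics of Spin Glasses and Information Processing} (Oxford University Press)
\bibitem{N24} Nishimori H 2024 Anomalous distribution of magnetization in an Ising spin glass with correlated disorder, arXiv:2410.06466
\bibitem{OWY86} O'Raifeartaigh L, Wipf A and Yoneyama H 1986 \emph{Nucl. Phys. B} \textbf{271} 653
\bibitem{S93} Sidorenko A 1993 \emph{Graphs Combin.} \textbf{9} 201
\bibitem{H63} Hoeffding W 1963 \emph{J. Am. Stat. Assoc.} \textbf{58} 13
\bibitem{DZ} Dembo A and Zeitouni O 1998 \emph{Large Deviations Techniques and Applications} 2nd edn (Springer)
\bibitem{G66} Griffiths R B 1966 \emph{Phys. Rev.} \textbf{152} 240
\bibitem{T06} Talagrand M 2006 \emph{Ann. Math.} \textbf{163} 221
\bibitem{C17} Chen W-K 2017 \emph{Ann. Probab.} \textbf{45} 3929
\bibitem{ALR} Aizenman M, Lebowitz J L and Ruelle D 1987 \emph{Commun. Math. Phys.} \textbf{112} 3
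\bibitem{L26} Lopatto P 2026 Full replica symmetry breaking in the Sherrington--Kirkpatrick model, arXiv:2607.11756
\bibitem{AL26} Aronow P M and Lopatto P 2026 Overlap structure of mixed even $p$-spin models, arXiv:2609.17442
\bibitem{Pei26} Pei Y R 2026 Upper deviations of the Sherrington--Kirkpatrick free energy: the fifth-order law and the onset of constrained Parisi measures, arXiv:2610.06480
\bibitem{AC15} Auffinger A and Chen W-K 2015 \emph{Probab. Theory Relat. Fields} \textbf{161} 817
\bibitem{P73} Pr\'ekopa A 1973 \emph{Acta Sci. Math. (Szeged)} \textbf{34} 335
\bibitem{T03} Talagrand M 2003 \emph{Spin Glasses: A Challenge for Mathematicians} (Springer)
\bibitem{F09} Fyodorov Y V 2009 Pre-freezing of multifractal exponents in random energy models with logarithmically correlated potential, arXiv:0903.2502
\end{thebibliography}

\end{document}
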